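\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\mb}{\mathbb}
\newcommand{\X}{\mathfrak X}

\title[Exactly $\omega$ or $\omega_1$ complex structures]{A short proof that a Banach space can have exactly $\omega$ or $\omega_1$ complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Cuellar Carrera's theorem that there are reflexive real Banach spaces with exactly $\omega$, and with exactly $\omega_1$, complex structures.
\end{abstract}
\maketitle

\section{Introduction}

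A \emph{complex structure} on a real Banach space $X$ is a bounded operator $T$ on $X$ with $T^2=-Id$. Letting $i$ act as $T$ and passing to an equivalent norm, one obtains a complex Banach space $X^T$. Two structures are \emph{equivalent} if the resulting complex spaces are isomorphic, and \emph{incomparable} if neither space embeds in the other. Structures are always counted up to equivalence.

There may be none, as J. Dieudonn\'e \cite{D} showed for the James space. There may be more than one, by the examples of J. Bourgain \cite{B} and N. Kalton \cite{K}. R. Anisca \cite{A} obtained continuum many, and V. Ferenczi \cite{F} realized every positive finite number.

The values $\omega$ and $\omega_1$ are due to W. Cuellar Carrera \cite{C}. He defined a complex version $\X_{\omega_1}(\mb C)$ of the space of S. Argyros, J. Lopez-Abad and S. Todorcevic \cite{ALT}, and proved that each of its complex structures is a strictly singular perturbation of a diagonal one with finitely many changes of sign. His proof, the only one we know, uses $\ell_1$-averages, an auxiliary mixed Tsirelson space, the basic inequality, two kinds of dependent sequences and the hereditary indecomposability of real block subspaces. Its central estimates are quoted from \cite{ALT}.

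We prove the same theorem and its corollaries for the same space, and we take no estimate from either paper. There are three simplifications.
\begin{itemize}
\item One elementary induction, Lemma \ref{av}, replaces the $\ell_1$-averages, the auxiliary space and the basic inequality. It is applied three times: to find test sequences, to find exact vectors, and to reach the final contradiction.
\item The interference of special sequences reduces to one observation: as long as its weights agree with ours, a competing sequence acts on our vectors as an initial restriction of our own sequence (Lemma \ref{dep}).
\item Test sequences can be added. So neither hereditary indecomposability nor a second kind of dependent sequence is needed.
\end{itemize}
Besides elementary functional analysis, we use the existence of a $\varrho$-function, James's criterion for reflexivity, and the stability of the Fredholm index.

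The general scheme remains that of W. T. Gowers and B. Maurey \cite{GM1}, with the coding idea of Maurey and H. Rosenthal \cite{MR} in the transfinite form of \cite{ALT}. The norms $\|\cdot\|_{(d)}$ and their use to define test sequences come from \cite{GM2}. Lemma \ref{av} is in the spirit of the direct estimates in \cite{S,GM2}, and applying an operator estimate to the sum of two sequences is a familiar device; see \cite{AH}. The two choices of a least ordinal below follow \cite{ALT,C}, and the Fredholm arguments follow \cite{F,FG}.

\section{Construction of the space $\X_{\omega_1}(\mb C)$}

\subsection{Basic notation}
Let $c_{00}$ be the space of finitely supported functions $\omega_1\to\mb C$, with unit vectors $e_\alpha$. Its elements also act as functionals by $f(x)=\sum_\alpha f(\alpha)x(\alpha)$; in that role the unit vectors are written $e_\alpha^*$. The restriction of $x$ to a set $E$ is $Ex$, and $x<y$ means that $\supp x$ lies entirely below $\supp y$. A \emph{block sequence} is a sequence $x_1<x_2<\cdots$ of nonzero vectors. It \emph{ends at} the limit ordinal $\sup\bigcup_k\supp x_k$. For a finite set $I$ of indices we put $x_I=\sum_{k\in I}x_k$.

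Operators are bounded and, unless we say otherwise, only $\mb R$-linear. An operator is \emph{strictly singular} if it is bounded below on no infinite dimensional real subspace.

\subsection{Definition of the norming set}
Put $m_1=2$, $n_1=4$, $m_{j+1}=m_j^4$ and $n_{j+1}=(4n_j)^{s_j}$, where $2^{s_j}=m_{j+1}^3$. Let $K$ be the smallest subset of $c_{00}$ with the following properties.
\begin{itemize}
\item[1.] It contains all $e_\alpha^*$. It is closed under restriction to intervals, rational convex combinations, and multiplication by elements of $\mb Q+i\mb Q$ of modulus at most $1$.
\item[2.] For even $j$, it contains the set $K_j$ of all $m_j^{-1}(f_1+\dots+f_t)$, where $t\le n_j$ and $f_1<\dots<f_t$ belong to $K$.
\item[3.] For odd $j$, it contains the set $K_j$ of all $m_j^{-1}E(f_1+\dots+f_{n_j})$, where $E$ is an interval and $f_1<\dots<f_{n_j}$ is a $j$-special sequence in $K$ (Definition \ref{special}).
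\end{itemize}
The space $\X=\X_{\omega_1}(\mb C)$ is the completion of $c_{00}$ under $\|x\|=\sup_{f\in K}|f(x)|$. Restriction to an interval $E$ extends to a projection $P_E$ of norm at most $1$, and we write $P_\gamma=P_{[0,\gamma)}$. By the bipolar theorem, $K$ is weak$^*$ dense in the dual ball. For $A\subseteq\omega_1$, let $\X_A$ be the closed complex span of $(e_\alpha)_{\alpha\in A}$.

For $x\in c_{00}$ define
\[
\|x\|_j=\sup_{f\in K_j}|f(x)|,\qquad
\|x\|_{(d)}=\sup\Big\{\sum_{t=1}^d\|E_tx\| : E_1<\dots<E_d\text{ intervals}\Big\}.
\]
Each $K_j$ is closed under restriction to intervals, and its members have coordinates of modulus at most $1/m_j$. In particular $\|x\|_j\to0$ as $j\to\infty$. The definition of $K$ gives
\begin{gather}
\|x\|=\max\{\|x\|_\infty,\ \sup_j\|x\|_j\},\label{norm}\\
\|x\|_j\le m_j^{-1}\|x\|_{(n_j)},\quad\text{with equality for even }j.\label{low}
\end{gather}
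The next fact is proved in the Appendix.

\begin{pro}\label{refl}
Bounded block sequences are weakly null, and $\X$ is reflexive.
\end{pro}

\section{Complex structures on $\X_{\omega_1}(\mb C)$}

A \emph{cell} is an interval $[\alpha,\alpha+\omega)$ with $\alpha$ zero or a countable limit ordinal. From now on $A\subseteq\omega_1$ is a union of infinitely many cells, and $A'$ is the set of suprema of strictly increasing sequences in $A$. The case $A=\omega_1$ of the following statement is the main theorem of \cite{C}.

\begin{teo}\label{main}
Let $T$ be a complex structure on $\X_A$. There are signs $\epsilon_1,\dots,\epsilon_k$ and ordinals $0=\beta_0<\beta_1<\dots<\beta_k=\omega_1$, with $\beta_1,\dots,\beta_k$ limit ordinals, such that the complex structure
\begin{equation}\label{step}
D_T=\sum_{r=1}^k\epsilon_r\,i\,P_{[\beta_{r-1},\beta_r)}\big|_{\X_A}
\end{equation}
differs from $T$ by a strictly singular operator.
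\end{teo}

Call a block sequence $(x_k)$ \emph{tame} if $\sup_k\|x_k\|_{(k)}<\infty$. Every increasing sequence of unit vectors $(e_{\alpha_k})$ is tame. Tameness passes to subsequences and to nonzero complex multiples. If $(x_k)$ and $(y_k)$ are tame and $x_1<y_1<x_2<y_2<\cdots$, then $(x_k+y_k)$ is tame.

The proof has four steps. The first two are proved in the Appendix.

\medskip\noindent
{\bf Step I.} \emph{The real span of any block sequence contains a normalized tame sequence.}

\medskip\noindent
{\bf Step II.} \emph{If $(y_k)$ is tame and $T$ is an operator from its closed real span into $\X$, then $\dist(Ty_k,\mb Cy_k)\to0$.}

\medskip\noindent
{\bf Step III.} \emph{For every operator $T:\X_A\to\X$ there is a unique function $\xi_T:A'\to\mb C$ such that
\[
Tx_k-\xi_T(\delta)x_k\to0
\]
for each tame sequence $(x_k)$ in $\X_A$ ending at $\delta$. If $\delta_k\uparrow\delta$ in $A'$, then $\xi_T(\delta_k)\to\xi_T(\delta)$.}

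\begin{proof}
Take $\alpha_k\uparrow\delta$ in $A$. By Step II and passage to a subsequence, $Te_{\alpha_k}-\xi e_{\alpha_k}\to0$ for some $\xi\in\mb C$. Suppose that a tame sequence $(x_k)$ in $\X_A$ ends at $\delta$ and that $Tx_k-\xi x_k\not\to0$. Passing to subsequences, assume that $\inf_k\|Tx_k-\xi x_k\|>0$ and $e_{\alpha_1}<x_1<e_{\alpha_2}<x_2<\cdots$. Step II gives scalars $\lambda_k,\mu_k$ with
\[
T(e_{\alpha_k}+x_k)-\lambda_k(e_{\alpha_k}+x_k)\to0,\qquad Tx_k-\mu_kx_k\to0.
\]
Thus $(\xi-\lambda_k)e_{\alpha_k}+(\mu_k-\lambda_k)x_k\to0$. Applying interval projections, we see that both summands tend to $0$. Hence $(\mu_k-\xi)x_k\to0$, a contradiction. So $\xi_T(\delta)=\xi$ works, and it is clearly unique.

If $\delta_k\uparrow\delta$, choose $\alpha_k\in A\cap[\delta_{k-1},\delta_k)$ with $\|Te_{\alpha_k}-\xi_T(\delta_k)e_{\alpha_k}\|<1/k$. The sequence $(e_{\alpha_k})$ ends at $\delta$, so $\xi_T(\delta_k)\to\xi_T(\delta)$.
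\end{proof}

The map $T\mapsto\xi_T$ is $\mb R$-linear. For operators $S,T$ on $\X_A$ it is also multiplicative: if $\alpha_k\uparrow\delta$ in $A$, then
\[
STe_{\alpha_k}=S\big(\xi_T(\delta)e_{\alpha_k}\big)+o(1)=\xi_S(\delta)\xi_T(\delta)e_{\alpha_k}+o(1).
\]

\medskip\noindent
{\bf Step IV.} \emph{If $S:\X_A\to\X$ is an operator with $\xi_S=0$, then $S$ is strictly singular.}

\begin{proof}
Suppose that $S$ is bounded below on a closed infinite dimensional real subspace $Y$. Let $\gamma\le\omega_1$ be least such that $P_\gamma|_Y$ is not strictly singular. Then $\gamma$ is a limit ordinal, and after shrinking $Y$ we may assume that $P_\gamma|_Y$ is an isomorphic embedding.

For each $\beta<\gamma$ there are $y\in Y$ with $\|P_\gamma y\|=1$ and $\|P_\beta y\|$ arbitrarily small. So we can choose recursively $y_k\in Y$ and a normalized block sequence $(x_k)$ in $\X_{A\cap\gamma}$ with $\sum_k\|P_\gamma y_k-x_k\|<\infty$. On the closed real span of $(x_k)$, the rule $Cx_k=P_\gamma y_k-x_k$ defines a compact operator. Then $U=(P_\gamma|_Y)^{-1}(Id+C)$ maps that span into $Y$.

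By Step I, the real span of $(x_k)$ contains a normalized tame sequence $(z_k)$. By Step II, $Uz_k=\lambda_kz_k+o(1)$. Since $(z_k)$ is weakly null, $P_\gamma Uz_k=z_k+o(1)$, and therefore $\lambda_k\to1$. Hence $\|Uz_k\|\to1$, while $SUz_k=Sz_k+o(1)\to0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $\xi_T^2=\xi_{T^2}=-1$, so $\xi_T$ takes only the values $\pm i$. Define
\begin{equation}\label{diag}
D_Te_\alpha=\xi_T(\alpha+\omega)e_\alpha\qquad(\alpha\in A),
\end{equation}
and extend $\mb C$-linearly. The multiplier is constant on each cell. By Step III it cannot alternate along an infinite increasing sequence of cells. As the cells are well ordered, it changes sign only finitely often. So $D_T$ has the form \eqref{step}.

The functions $\xi_{D_T}$ and $\xi_T$ agree at the suprema of the cells of $A$. Every other point of $A'$ is an increasing limit of such suprema, so they agree everywhere. Step IV shows that $T-D_T$ is strictly singular.
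\end{proof}

\begin{cor}\label{count}
If $A$ consists of $\kappa$ cells, then $\X_A$ has exactly $\kappa$ complex structures, and inequivalent ones are incomparable. In particular $\X_{\omega_1}(\mb C)$ has exactly $\omega_1$ complex structures.
\end{cor}

\begin{proof}
Let $T$ be a complex structure and $D=D_T$. Since $(T+D)T=D(T+D)$, the operator $T+D$ is $\mb C$-linear from $\X_A^T$ to $\X_A^D$. A strictly singular perturbation of a Fredholm operator is Fredholm with the same index \cite[Proposition 2.c.10]{LT}. So $T+D=2D+(T-D)$ has index $0$ over $\mb R$, hence over $\mb C$. A $\mb C$-linear perturbation of finite rank makes it an isomorphism. Thus $T$ is equivalent to $D$.

There are exactly $\kappa$ operators of the form \eqref{step}, since each is determined by its first sign and the finitely many cells at which the sign changes. Two distinct ones, $D$ and $D'$, have opposite signs on some cell $B\subseteq A$. If $V:\X_A^D\to\X_A^{D'}$ is $\mb C$-linear, then $VD=D'V$, so $\xi_V\xi_D=\xi_{D'}\xi_V$. This forces $\xi_V(\sup B)=0$. Hence $Ve_\alpha\to0$ along $B$, and $V$ is not an embedding.
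\end{proof}

\begin{cor}
For each limit ordinal $\omega^2\le\gamma<\omega_1$, the separable reflexive space $\X_{[0,\gamma)}$ has exactly $\omega$ complex structures, and they are pairwise incomparable. There are continuum many pairwise non-isomorphic separable reflexive spaces with this property.
\end{cor}

\begin{proof}
The first assertion is a case of Corollary \ref{count}. For the second, let $A$ range over the unions of infinitely many cells below $\omega^2$. Suppose that a cell $B$ lies in $A_1$ but not in $A_2$, and let $V:\X_{A_1}\to\X_{A_2}$ be an operator. Then $e_\alpha^*(Ve_\alpha)=0$ for $\alpha\in B$. So $\xi_V(\sup B)=0$, and $V$ is not an embedding.
\end{proof}

\section{Observations}

Two further statements of \cite{C} follow by the same method. Neither is used above.

\begin{pro}
No closed real hyperplane of $\X_A$ admits a complex structure.
\end{pro}

\begin{proof}
Let $T$ be a complex structure on a hyperplane $H$, extended by $0$ on a complementary line. Then $T^2+Id$ has rank one, so $\xi_T^2=-1$. The proof of Theorem \ref{main} used nothing else, so $T-D$ is strictly singular for some $D$ of the form \eqref{step}. Now $(T+D)|_H$ is $\mb C$-linear from $H^T$ to $\X_A^D$, so its real index is even. But it has the index of $2D|_H$, which is $-1$.
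\end{proof}

\begin{pro}\label{all}
For every operator $T:\X_A\to\X$, formula \eqref{diag} defines a $\mb C$-linear operator with $\|D_T\|\le2\|T\|$, and $T-D_T$ is strictly singular.
\end{pro}

For $A=\omega^2$, this says that every operator is a strictly singular perturbation of one that acts as a scalar on each cell. By Step III these scalars converge. In \cite{C} the boundedness of $D_T$ is referred to \cite{ALT}, where it rests on the finite representability of a James-like space. We give a direct proof at the end of the Appendix.

\section{Appendix}

This section uses only the definitions of Section 2 and the notion of a tame sequence, except in its last subsection.

\subsection{Coding and special sequences}
Todorcevic \cite{T} constructed a function $\varrho$ from pairs $\alpha<\beta<\omega_1$ to $\omega$ such that, whenever $\alpha<\beta<\gamma$,
\[
\varrho(\alpha,\gamma)\le\max\{\varrho(\alpha,\beta),\varrho(\beta,\gamma)\},\qquad
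\varrho(\alpha,\beta)\le\max\{\varrho(\alpha,\gamma),\varrho(\beta,\gamma)\},
\]
and all the sets $F_p(\beta)=\{\beta\}\cup\{\alpha<\beta:\varrho(\alpha,\beta)\le p\}$ are finite. Fix any such function. The sets $F_p(\beta)$ increase with $p$ to $[0,\beta]$, and the two inequalities say that
\begin{equation}\label{coh}
\alpha\in F_p(\beta)\quad\Longrightarrow\quad F_p(\alpha)=F_p(\beta)\cap[0,\alpha].
\end{equation}
Consequently \emph{$F_p(\beta)\cap F_p(\beta')$ is an initial segment of both sets}.

A \emph{history} is a finite sequence $\Phi=(f_a,j_a,p_a)_{a\le t}$ such that:
\begin{itemize}
\item $f_1<\dots<f_t$ are nonzero and have coordinates in $\mb Q+i\mb Q$;
\item $(j_a)$ and $(p_a)$ are strictly increasing sequences of positive integers;
\item $\supp(f_1+\dots+f_a)\subseteq F_{p_a}(\max\supp f_a)$ for each $a$.
\end{itemize}
Put $G_\Phi=F_{p_t}(\max\supp f_t)$. The \emph{pattern} of $\Phi$ is obtained by transporting the $f_a$ along the increasing bijection $G_\Phi\to\{1,\dots,|G_\Phi|\}$ and keeping the $j_a$ and $p_a$. There are countably many patterns. Fix a map $\sigma$ from histories to $\{2,6,10,\dots\}$ such that $\sigma(\Phi)=\sigma(\Psi)$ exactly when the patterns agree, and
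\[
\sigma(\Phi)>\max\{|G_\Phi|,\ 1/\|f_t\|_\infty\}.
\]
The coding of \cite{C} is such a map; its further growth conditions are not needed.

\begin{defi}\label{special}
Let $j$ be odd and $n=n_j$. A sequence $f_1<\dots<f_n$ is \emph{$j$-special} if there are indices $j_a$ with $f_a\in K_{j_a}$, and integers $p_1,\dots,p_{n-1}$, such that $4\mid j_1$, $m_{j_1}>n^2$, and, for $a<n$, $\Phi_a=(f_b,j_b,p_b)_{b\le a}$ is a history and $j_{a+1}=\sigma(\Phi_a)$.
\end{defi}

Note that $j_{a+1}>1/\|f_a\|_\infty\ge m_{j_a}>j_a$. In particular $m_{j_a}>n^2$ for all $a$.

\subsection{The averaging lemma}
Let $x_1<\dots<x_n$ lie in the unit ball, let $I$ be an interval of indices, and let $E_1<\dots<E_d$ be intervals of ordinals. Each $E_t$ contains the supports of some consecutive $x_k$ and meets at most two others. So there are successive, possibly empty, subintervals $I_t$ of $I$ with
\begin{equation}\label{cut}
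\|E_tx_I\|\le\|x_{I_t}\|+2\qquad(t\le d).
\end{equation}

\begin{lem}\label{av}
Let $j\ge2$, $n=n_j$, $d=n_{j-1}$ and $\theta\ge0$. Let $x_1<\dots<x_n$ lie in the unit ball, and suppose that for every interval $I$
\begin{equation}\label{hyp}
\|x_I\|\le\max\big\{\tfrac12\|x_I\|_{(d)},\ \theta|I|+2\big\}.
\end{equation}
Then $\|x_1+\dots+x_n\|_{(d)}\le(\theta+m_j^{-2})n$.

Condition \eqref{hyp} holds whenever $\|x_I\|_l\le\theta|I|+2$ for all $l\ge j$.
\end{lem}

\begin{proof}
We show by induction on $r\ge0$ that, for all $I$,
\[
\|x_I\|\le(\theta+2^{-r})|I|+2d^r.
\]
For $r=0$ this is the triangle inequality. If it holds for $r$, then \eqref{cut} gives
\begin{equation}\label{ind}
\|x_I\|_{(d)}\le(\theta+2^{-r})|I|+4d^{r+1},
\end{equation}
and \eqref{hyp} gives the assertion for $r+1$.

Let $s=s_{j-1}$, so that $2^s=m_j^3$ and $n=m_j^6d^s$. With $r=s-1$, \eqref{ind} bounds $\|x_1+\dots+x_n\|_{(d)}$ by $(\theta+2m_j^{-3}+4m_j^{-6})n$. This is enough, since $m_j\ge16$.

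The last assertion follows from \eqref{norm}, because $\|x_I\|_\infty\le1$ and, by \eqref{low}, $\|x_I\|_l\le\frac12\|x_I\|_{(d)}$ for $l<j$.
\end{proof}

\subsection{Proof of Step I and of Proposition \ref{refl}}

\begin{proof}[Proof of Step I]
Let $(x_k)$ be a normalized block sequence and let $j$ be even. By \eqref{low}, any $n_j$ consecutive terms have a sum of norm at least $n_j/m_j$. So Lemma \ref{av} shows that \eqref{hyp} fails for them with $\theta=0$. That is, $\|x_I\|_{(n_{j-1})}<2\|x_I\|$ for some interval $I$. Taking $j$ larger and larger, we find intervals $I_1<I_2<\cdots$ such that $y_k=x_{I_k}/\|x_{I_k}\|$ satisfies $\|y_k\|_{(k)}\le2$.
\end{proof}

Call $x\in c_{00}$ \emph{$j$-exact} if $\|x\|\le1$ and $\|x\|_l\le1/\min\{m_l,m_j\}$ for all $l\ne j$.

\begin{lem}\label{exact}
Let $(y_k)$ be a block sequence with $\|y_k\|_{(k)}\le1$, and let $j\ge2$. There are sets $L$ of $n_j$ indices, with $\min L$ arbitrarily large, such that $x=\frac{m_j}{2n_j}\,y_L$ is $j$-exact.
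\end{lem}

\begin{proof}
By \eqref{low}, $\|y_k\|_l\le1/m_l$ when $k\ge n_l$. So each $l$ belongs to only finitely many of the sets $\{l>j:\|y_k\|_l>m_j^{-2}\}$, $k\in\mb N$. Each of these sets is finite. We can therefore choose $L$, beyond $n_j$ and as far out as we wish, so that those with $k\in L$ are pairwise disjoint. For $I\subseteq L$ we then have
\[
\|y_I\|_j\le|I|/m_j,\qquad \|y_I\|_l\le1+|I|/m_j^2\quad(l>j).
\]
Lemma \ref{av} with $\theta=1/m_j$ gives $\|x\|_{(n_{j-1})}\le1$. Hence $\|x\|\le1$, and $\|x\|_l\le1/m_l$ for $l<j$. For $l>j$ we get $\|x\|_l\le\frac{m_j}{2n_j}+\frac1{2m_j}\le\frac1{m_j}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{refl}]
Suppose that $\re\phi(x_k)\ge\epsilon>0$ for a normalized block sequence $(x_k)$ and a functional $\phi$ of norm $1$. The vectors $y_k$ in the proof of Step I also satisfy $\re\phi(y_k)\ge\epsilon$, because $\|x_I\|\le|I|$. Lemma \ref{exact}, applied to $(y_k/2)$, gives $x$ with $\|x\|\le1$ and $\re\phi(x)\ge\epsilon m_j/4$. This is absurd for large $j$, so bounded block sequences are weakly null.

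We show by induction that $\X_{[0,\gamma)}$ is reflexive for $\gamma<\omega_1$. Successor steps are trivial. If $0=\gamma_0<\gamma_1<\cdots$ increase to $\gamma$, the reflexive spaces $\X_{[\gamma_k,\gamma_{k+1})}$ form a Schauder decomposition of $\X_{[0,\gamma)}$. It is shrinking by the previous paragraph. It is boundedly complete by \eqref{low}, since $n_j/m_j\to\infty$. A space with a shrinking, boundedly complete decomposition into reflexive spaces is reflexive; this is James's criterion in the form given in \cite{Sa}. Finally, every separable subspace of $\X$ lies in some $\X_{[0,\gamma)}$, so $\X$ is reflexive.
\end{proof}

\subsection{Dependent sequences}
Fix an odd $j\ge3$ and put $n=n_j$. A \emph{$j$-dependent sequence} $(x_b,f_b)_{b\le n}$ is any outcome of the following procedure. Start with $j_1$ such that $4\mid j_1$ and $m_{j_1}>n^2$. Given $j_b$, choose a $j_b$-exact vector $x_b>x_{b-1}$ and a nonzero $f_b\in K_{j_b}$ with $f_b>f_{b-1}$. Then choose $p_b>p_{b-1}$ and $\beta_b$ so that
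\[
F_{p_b}(\beta_b)\ \text{ contains the supports of }\ x_1,f_1,\dots,x_b,f_b.
\]
By \eqref{coh}, $\Phi_b=(f_a,j_a,p_a)_{a\le b}$ is a history, and $G_{\Phi_b}$ is an initial segment of $F_{p_b}(\beta_b)$. Continue with $j_{b+1}=\sigma(\Phi_b)$. The sequence $(f_b)$ is $j$-special. No relation between the positions of $x_b$ and $f_b$ is required.

\begin{lem}\label{dep}
Let $(x_b,f_b)_{b\le n}$ be $j$-dependent, let $|c_b|\le1$, and put $w_b=c_bx_b$. For every interval $I$:
\begin{itemize}
\item[(a)] $\|w_I\|_l\le1+|I|/\min\{m_l,n^2\}$ for all $l$;
\item[(b)] $m_j\|w_I\|_j\le4+\max_J\big|\sum_{b\in J}c_bf_b(x_b)\big|$, where $J$ ranges over the subintervals of $I$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from exactness, since $j_b=l$ for at most one $b$ and $m_{j_b}>n^2$ for all $b$.

For (b), let $(h_a)$ be $j$-special, with indices $l_a$ and histories $\Psi_a$, and let $E$ be an interval. We must estimate $\sum_{a\le n}\sum_{b\in I}c_b(Eh_a)(x_b)$. By exactness, a term with $l_a\ne j_b$ has modulus at most $n^{-2}$. Together these terms contribute at most $1$.

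If $l_a=j_b$ then $a=b$, because only first indices are divisible by $4$ and $\sigma$ determines the length of a history. If there is no such pair we are done. Otherwise let $t$ be largest with $l_t=j_t$. The term $a=b=t$ contributes at most $1$, so we may assume $t>1$.

The histories $\Phi=\Phi_{t-1}$ and $\Psi=\Psi_{t-1}$ have the same pattern. In particular they have the same last integer $p$, and $l_a=j_a$ for $a<t$. Put $F=F_p(\beta_{t-1})$ and $H=F\cap G_\Psi$. By \eqref{coh}, $H$ is an initial segment of both $F$ and $G_\Psi$. Since $|H|\le|G_\Psi|=|G_\Phi|$, it is also an initial segment of $G_\Phi$. So the increasing bijection $G_\Phi\to G_\Psi$ fixes $H$ pointwise. For $a<t$ it follows that $h_a=f_a$ on $H$, while $h_a=0$ on $F\setminus H$.

Write $H=F\cap[0,\eta)$ and $E'=E\cap[0,\eta)$. As $\supp x_a\subseteq F$, we obtain
\[
(Eh_a)(x_a)=(E'f_a)(x_a)\qquad(a<t).
\]
Now $E'f_a=f_a$ on an interval of indices $a$, and $E'f_a=0$ for the remaining $a$ with at most two exceptions. The exceptions contribute at most $2$, and (b) follows.
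\end{proof}

\subsection{Proof of Step II}
We may assume that $\|y_k\|_{(k)}\le1$. Both $(y_k)$ and $(Ty_k)$ are weakly null. Suppose that the conclusion fails, and let $\gamma\le\omega_1$ be least such that $\dist(P_\gamma Ty_k,\mb Cy_k)\not\to0$. Each coordinate of $Ty_k$ tends to $0$, so $\gamma$ is a limit ordinal. Pass to a subsequence on which this distance exceeds some $2\epsilon>0$.

Let $\beta<\gamma$ and $E=[\beta,\gamma)$. For all large $k$ we have $\dist(P_ETy_k,\mb Cy_k)>\epsilon$, by the minimality of $\gamma$, and $P_Ey_k$ is either $y_k$ or $0$. The complex Hahn--Banach theorem gives $\phi$ in the dual ball with $\re\phi(P_ETy_k)>\epsilon$ and $\phi(P_Ey_k)=0$. Approximating $\phi$ by a member of $K$ and restricting to $E$, we get $g\in K$ supported in $E$, with $\re g(Ty_k)>\epsilon$ and $|g(y_k)|$ as small as we wish.

We use this recursively. At each stage, first take $\beta<\gamma$ above the supports of the functionals already chosen, and so large that $P_{[\beta,\gamma)}$ is small on the vectors $y_k,Ty_k$ already chosen. Next take the new index $k$ so large that the earlier functionals are small on $y_k$ and $Ty_k$. Then take the new $g$. Making the errors summable and relabelling, we obtain $g_1<g_2<\cdots$ in $K$ with
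\begin{equation}\label{bio}
\re g_k(Ty_k)>\epsilon,\qquad
\sum_{k,k'}|g_k(y_{k'})|\le1,\qquad
\sum_{k\ne k'}|g_k(Ty_{k'})|\le1.
\end{equation}

Let $j\ge3$ be odd and $n=n_j$. By Lemma \ref{exact} there is a $j$-dependent sequence of the form
\begin{equation}\label{pairs}
x_b=\frac{m_{j_b}}{2n_{j_b}}\sum_{k\in L_b}y_k,\qquad
f_b=\frac1{m_{j_b}}\sum_{k\in L_b}g_k,\qquad |L_b|=n_{j_b},
\end{equation}
with $L_1<\dots<L_n$. Put $x=\sum_bx_b$ and $f=m_j^{-1}\sum_bf_b\in K$.

By \eqref{bio}, $\sum_b|f_b(x_b)|\le1$. So Lemma \ref{dep} gives $\|x_I\|_l\le m_j^{-2}|I|+2$ for all intervals $I$ and all $l\ge j$. Lemma \ref{av} then gives $\|x\|\le2n/m_j^2$.

On the other hand, expand $m_j\re f(Tx)$ using \eqref{pairs}. All coefficients lie in $[0,1]$. By \eqref{bio}, the diagonal terms add up to more than $n\epsilon/2$, and the others contribute at least $-1$. Hence
\[
\frac{n\epsilon}2-1\le m_j\|Tx\|\le\frac{2n\|T\|}{m_j},
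\]
which is false for large $j$. This proves Step II and completes the proof of Theorem \ref{main} and its corollaries. \qed

\subsection{Proof of Proposition \ref{all}}
It suffices to bound $D_T$. Strict singularity of $T-D_T$ then follows as in Theorem \ref{main}.

Fix $g\in K$ and $v\in c_{00}\cap\X_A$ with $\|v\|\le1$. Cover $\supp v$ by cells $B_1<\dots<B_N$ of $A$, where $N$ is a power of $2$. Put $v_k=B_kv$, $c_k=g(v_k)$ and $\lambda_k=\xi_T(\sup B_k)$. Then $g(D_Tv)=\sum_k\lambda_kc_k$.

Let $j$ be a large odd integer, $n=n_j$ and $d=n_{j-1}$. Since $n$ is a power of $2$, $q=n/N$ is an integer. Identify the indices $b\le n$ with the pairs $(k,u)$, $k\le N$, $u\le q$, in lexicographic order. Build a $j$-dependent sequence as in \eqref{pairs}, using for $b=(k,u)$ the vectors $e_\alpha$ and functionals $e_\alpha^*$ with $\alpha\in B_k$. Put $w_b=c_kx_b$. By Step III we can choose the sets $L_b$ so far out in their cells that $\|Tw_b-\lambda_kw_b\|\le1/n$. We have $f_b(x_b)=\frac12$, $f_a(x_b)=0$ for $a\ne b$, and $\|x_b\|_\infty\le1/n$. Evaluating $m_j^{-1}\sum_bf_b$ at $Tw$, where $w=\sum_bw_b$, gives
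\begin{equation}\label{lower}
\frac q{2m_j}|g(D_Tv)|\le1+\|T\|\|w\|.
\end{equation}

To estimate $\|w\|$, define for each interval $I$
\[
\mu(I)=\frac1{m_j}\sum_{u\le q}\Big\|\sum_{k:\,(k,u)\in I}v_k\Big\|.
\]
The inner sums are restrictions of $v$ to intervals. So $\mu$ is monotone, $\mu(I)\le q/m_j$, and $|\sum_{(k,u)\in I}c_k|\le m_j\mu(I)$. By \eqref{low}, $\sum_t\mu(I_t)\le m_l\mu(I)$ whenever $l$ is even and $I_1,\dots,I_{n_l}$ are successive subintervals of $I$. We claim that for all $r\ge0$ and all $I$,
\[
\|w_I\|\le\mu(I)+(m_j^{-4}+2^{-r})|I|+2d^r.
\]
This is clear for $r=0$. Assume it for $r$. By \eqref{norm}, it is enough to bound each $\|w_I\|_l$ by the right side for $r+1$.
\begin{itemize}
\item For $l\ge j$, this follows from Lemma \ref{dep}.
\item For even $l<j$, \eqref{low}, \eqref{cut} and the induction hypothesis give
\[
\|w_I\|_l\le\mu(I)+\tfrac12(m_j^{-4}+2^{-r})|I|+\tfrac d2(2d^r+2).
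\]
\item For odd $l<j$, let $(h_a)$ be $l$-special and $E$ an interval. If $|\supp h_a|\le n$, then $|(Eh_a)(w_I)|\le1$. After the first $h_a$ with larger support, all indices exceed $n$, because $\sigma(\Psi)>|G_\Psi|$. Each later term is therefore at most $2$, by Lemma \ref{dep}(a). So $\|w_I\|_l\le\frac12\|w_I\|+d$, and the induction hypothesis applies.
\end{itemize}
This proves the claim. With $r=s_{j-1}$ it gives
\[
\|w\|\le\frac q{m_j}+\frac n{m_j^2}=\frac q{m_j}\Big(1+\frac N{m_j}\Big).
\]
Substituting in \eqref{lower} and letting $j\to\infty$, we get $|g(D_Tv)|\le2\|T\|$. \qed

\end{document}
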